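# Perestroikas of shocks in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogaevsky classified the generic perestroikas (bifurcations) of shocks of convex Hamilton–Jacobi equations in space dimensions $d\le 3$. We extend his theorem to every $d$. Generic minimum functions have finitely many topological classes of perestroikas. Exactly $(d+1)^2$ of them, which we list, are forbidden for shocks. Every other class occurs stably for every Tonelli Hamiltonian. Consequently, contractibility of the shock after the perestroika is necessary and sufficient for realizability in all dimensions. For $d=4$ and $d=5$ we obtain complete lists of $61$ and $124$ normal forms.

## 1. Introduction

### 1.1. Setting

A *family* is a smooth function $F(u,x,t)$, where $u$ lies in a manifold $M$ and $(x,t)$ in an open subset of $\mathbb R^d\times\mathbb R$, $d\ge1$. We require that
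$$\varphi(x,t)=\min_u F(u,x,t)$$
is attained, and that the minimizers stay in a compact set when $(x,t)$ does.

The *label* of $(x,t)$ is the unordered list of the pairs (Milnor number, corank) of the global minimizers. The *shock* $S$ is the set of points with several minimizers or a degenerate one. Its section at time $t$ is $S_t$.

A *Tonelli Hamiltonian* is a smooth function $H(x,p,t)$, superlinear in $p$, with $H_{pp}>0$ and a complete flow. We also require that on bounded time intervals its Lagrangian satisfies $L(x,0,t)\le C$, and $L(x,v,t)\ge K|v|-C_K$ for every $K$. *Initial data* are smooth Lipschitz functions $\varphi_0$ on $\mathbb R^d$. The viscosity solution of $\varphi_t+H(x,\varphi_x,t)=0$ is
$$\varphi(x,t)=\min_{\gamma(t)=x}\Big\{\varphi_0(\gamma(0))+\int_0^tL(\gamma,\dot\gamma,s)\,ds\Big\}.$$
For $t>0$ it is the minimum function of a family (Section 4). The forced Burgers equation corresponds to $H=|p|^2/2+U(x,t)$.

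A property holds *generically* if, on each compact region of space-time, it holds for an open dense set of data in the Whitney topology. It then holds on all of space-time for a residual set.

Two germs at points $(x_*,t_*)$ are *equivalent* if they are related by a homeomorphism of space-time that preserves labels and $t-t_*$, and is a diffeomorphism off the shock. They are *smoothly equivalent* if this homeomorphism comes from a diffeomorphism of $(x,y,t)$-space preserving $t-t_*$ and the hypographs $\{y\le\varphi\}$.

A germ is *contractible afterwards* if $S_t\cap B_r$ is nonempty and contractible for $0<t-t_*\ll r\ll1$. Here $B_r$ is the closed ball about $x_*$.

### 1.2. Previous results

For $d=1,2,3$, Bogaevsky [B1, B3] showed that generic families have $6$, $18$, $42$ perestroikas. Only $2$, $9$, $26$ of them are possible for shocks, namely those that are contractible afterwards. These are realized by the Burgers equation. Transitions of medial axes in $\mathbb R^3$ were later treated in [GKP].

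In higher dimensions the following was known.

- Baryshnikov [Ba] proved that the homotopy type of the complement of the shock is the same at a perestroika and just after it. In [B3, §6] the necessity of contractibility is derived from this by a duality argument.
- Cannarsa, Cheng and Fathi [CCF] proved that the non-differentiability set in space-time is locally contractible.
- Without a distinguished time, there are normal forms in low dimensions [Br, M1] and a topological stability theory [L].
- Normal forms of a time function near simple front singularities are due to Arnold [A]. The corresponding transversality theorem for Hamilton–Jacobi equations is in [B2].

I know of no classification of perestroikas of shocks, and no realization theorem, for $d\ge4$. From $d=6$ on, non-simple minima appear and the normal form method no longer suffices.

### 1.3. New results

Take a nonempty unordered list of pairs $(k_i,\varepsilon_i)$, $1\le i\le m$, with $k_i\ge1$, $\varepsilon_i=\pm1$ and $\mu=\sum(2k_i-1)\le d+2$. Exclude the lists in which all $k_i$ equal $1$ and all signs agree. Take $n_\pm\ge0$ with $n_++n_-=d+2-\mu$, and put
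$$P_i(u)=u^{2k_i}+\sum_{l=1}^{2k_i-1}\xi_{il}\,u^{2k_i-1-l},\qquad q(\eta)=|\eta_+|^2-|\eta_-|^2,\quad \eta_\pm\in\mathbb R^{n_\pm}.$$
The associated *normal form*, in coordinates $(\xi,\eta)$ on $\mathbb R^{d+2}$, is
$$\{y\le\varphi\}=\{P_i\ge0\text{ on }\mathbb R\text{ for all }i\},\qquad t-t_*=\sum_i\varepsilon_i\xi_{i1}+q(\eta).\tag{1}$$
As in [B3], its name is $\prod A_{2k_i-1}^{\varepsilon_i}$. We call the following normal forms, and their equivalence classes, *forbidden*:
$$(A_1^+)^{m-1}A_1^-\quad(2\le m\le d+2),\qquad (A_1^+)^{m-1}A_3^+\quad(1\le m\le d),\tag{2}$$
with any signature $(n_+,n_-)$. Their number is $\binom{d+2}2+\binom{d+1}2=(d+1)^2$.

In Section 3 we define *regular points*, near which the shock does not change with time, and *Morse perestroikas*, which are isolated and stable under perturbation. Let $\mathcal M_d$ be the set of equivalence classes of Morse perestroikas.

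**Theorem 1.** *Let $d\ge1$ be arbitrary, and let $H$ be any Tonelli Hamiltonian.*

**(a)** *The set $\mathcal M_d$ is finite.*

**(b)** *For a generic family on a closed manifold $M$, every point is regular or a Morse perestroika. The same holds for the solution with Hamiltonian $H$ and generic initial data.*

**(c)** *For a class in $\mathcal M_d$ the following are equivalent:*

1. *it occurs as a Morse perestroika of a solution with Hamiltonian $H$;*
2. *it does so for a nonempty open set of initial data;*
3. *it is contractible afterwards;*
4. *it is not one of the $(d+1)^2$ forbidden classes.*

In particular, the list of generic perestroikas does not depend on $H$, and every class involving a non-simple minimum is realized.

**Theorem 2.** *In every dimension, the Morse perestroikas whose minimizers have corank at most one are, up to smooth equivalence, exactly the normal forms (1). Distinct normal forms are not equivalent. For $d\le5$ there are no other Morse perestroikas, and the numbers of classes are as follows.*

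| $d$ | 1 | 2 | 3 | **4** | **5** |
|---|---|---|---|---|---|
| minimum functions | 6 | 18 | 42 | **86** | **160** |
| shocks | 2 | 9 | 26 | **61** | **124** |

For $d\ge6$ we do not enumerate the finitely many classes involving corank two or more.

The proof attaches to a perestroika a linear functional $\ell$ on the local algebra of the minimizers. The perestroika is realizable as soon as there is a function $g$ with $\ell(g)=0$ and $\ell(g^2)<0$. A dimension count shows that, after a small change of $\ell$, such a $g$ exists outside the cases (2). No classification of minima is needed.

## 2. A stratification of the space of minima

### 2.1. Standard tools

We use the splitting lemma with parameters, the versality theorem, upper semicontinuity of the total Milnor number, and $(\mu+1)$-determinacy of a germ with Milnor number $\mu$ [AGV]. We also use basic semialgebraic geometry [BCR] and the following three facts.

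**(T)** Given $n$ and $C$, there is $k$ such that the $k$-jets of germs on $\mathbb R^n$ with Milnor number greater than $k$ lie in an algebraic set of codimension greater than $C$ [T].

**(V1)** A pair of strata $(A,B)$ satisfies Verdier's condition (w) if, locally along $B$, unit vectors of $T_bB$ are within $C|a-b|$ of $T_aA$. For semialgebraic sets, the loci where smoothness or (w) fails are semialgebraic of smaller dimension, and (w) implies Whitney's conditions (a) and (b). These conditions are preserved by transverse smooth pull-backs [GWPL, V, Tr].

**(V2)** A vector field $v$ is *rugose* if it is smooth on and tangent to each stratum and if, locally along each stratum $B$, $|v(a)-v(b)|\le C|a-b|$ for $b\in B$ and all $a$. On a (w)-stratified manifold, smooth vector fields lift to rugose ones under maps that are submersive on all strata. Rugose fields have continuous local flows preserving the strata [V, §4; Tr].

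### 2.2. Models

A *minimum* is a nonnegative smooth germ $f$ at a finite set $U=\{u_1,\dots,u_m\}$, vanishing on $U$, whose local algebra
$$Q_f=\mathcal E_U/J_f=\bigoplus_i Q_i$$
has finite dimension. Here $\mathcal E_U$ is the algebra of smooth germs at $U$, and $J_f$ is the Jacobian ideal. Write $\mu_i=\dim Q_i$, $\mathfrak m_i$ for the maximal ideal of $Q_i$, and $r_i$ for the corank at $u_i$. We identify minima that differ by a change of variables and by positive squares of new variables.

Let $G(u,\lambda)$ be a deformation of $f$, considered on a small neighbourhood of $U$. Label $\lambda$ by $+$ or $-$ if $\min G(\cdot,\lambda)$ is positive or negative. Otherwise label it by the Milnor numbers and coranks of the zeros. Differentiation in $\lambda$ gives a linear map $\kappa$ from the tangent space of the base to $Q_f$. The deformation is versal when $\kappa$ is onto.

Fix $n$, $\mu_0$ and a large multiple $N$ of $\mu_0!$. Consider the polynomials of degree $2N$ on $\mathbb R^n$ with positive definite leading form. Remove the nonnegative ones whose zeros have total Milnor number greater than $\mu_0$. We call the remaining open semialgebraic cone $\mathcal P$ a *model*.

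Its partition by labels is finite and semialgebraic. The tautological family over $\mathcal P$ is versal at each $P$ with $\min P=0$, because polynomials of degree less than $\mu_0$ span $Q_P$.

Every minimum with all $r_i\le n$ and $\sum\mu_i\le\mu_0$ is represented in $\mathcal P$. Indeed, interpolate its $(\mu_0+1)$-jets at distinct points $u_i\in\mathbb R^n$ by a polynomial $P_0$ of bounded degree. Then take $P_0+C\prod|u-u_i|^{2N/m}$ with $C$ large.

We stratify $\mathcal P$ by the usual descending construction (compare [GWPL, L]). Put $X_{\dim\mathcal P}=\mathcal P$. Let $X_j\setminus X_{j-1}$ consist of the points of $X_j$ near which

- $X_j$ is a smooth $j$-dimensional submanifold,
- the label is constant on $X_j$, and
- all previously constructed strata satisfy (w) along $X_j$.

By (V1) this is a finite semialgebraic (w)-stratification. The construction is local, and commutes with label-preserving diffeomorphisms and with products by $\mathbb R$. Any two versal deformations of $f$ become isomorphic after adding dummy parameters. The construction therefore stratifies the bases of all versal deformations compatibly.

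The following objects thus depend only on $f$:

- the codimension $c(f)$ of its stratum;
- the image $T_f\subset Q_f$, under $\kappa$, of the tangent space to the stratum;
- the annihilator $T_f^\perp\subset Q_f^*$, which $\kappa^*$ identifies with the conormal space.

Following [GM], call $\ell\in T_f^\perp$ *degenerate* if it is a limit of conormal covectors to strata of larger dimension. This is a closed condition, independent of the versal deformation. A pair $(f,\ell)$ is *admissible* if $\ell\in T_f^\perp$ is nondegenerate and $\ell(1)=0$.

**Lemma 3.**

**(a)** *Evaluation at any $u_i$ belongs to $T_f^\perp$. In particular $1\notin T_f$.*

**(b)** *We have $c(f)\ge\sum\nu_i$, where $\nu_i=\mu_i$ if $r_i\le1$, and $\nu_i=1+\binom{r_i+1}2+\binom{r_i+2}3$ if $r_i\ge2$.*

**(c)** *All minima with $c(f)\le d+2$ are represented in a single model.*

**(d)** *For a stratum $\Sigma\subset\mathcal P$ of positive codimension, let $\mathcal N_0(\Sigma)$ be the manifold of nonzero conormal covectors with $\ell(1)=0$. Its degenerate elements form a semialgebraic subset of positive codimension.*

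*Proof.* (a) The function $P\mapsto P(u_i)$ is nonnegative on the stratum and vanishes at the given point.

(b) We bound the codimension of the set of polynomials with the label of $f$. For $N$ large, the jets at distinct points are independent. A zero of corank at most one has type $A_{\mu_i}$ and imposes $n+\mu_i$ conditions at a given point.

A zero of corank $r$ imposes $1+n+\binom{r+1}2$ conditions on the value, gradient and Hessian. It imposes $\binom{r+2}3$ more, because the cubic form must vanish on the kernel of the Hessian. In both cases the position of the zero accounts for $n$ parameters.

(c) If $r_i\ge1$, then $\nu_i\ge r_i+2$. Hence $m\le d+2$ and $r_i\le d$, and we may take $n=d$. The same count, using (T), then bounds the $\mu_i$.

(d) Let $\ell\in\mathcal N_0(\Sigma)$ be a limit of conormals $\ell_k$ at points $P_k$ of a larger stratum $R$. Since $\ell\neq0$, the stratum $R$ is not open. Let $\delta_k$ be evaluation at a zero of $P_k$. By (a), the covectors $\ell_k-\ell_k(1)\delta_k$ lie in $\mathcal N_0(R)$ for large $k$, and they tend to $\ell$.

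So $\ell$ lies in the frontier of the semialgebraic set $\mathcal N_0(R)$. This frontier has dimension less than $\dim\mathcal N_0(R)=\dim\mathcal P-1=\dim\mathcal N_0(\Sigma)$. ∎

In a model, the admissible pairs with $c(f)=c$ form a semialgebraic manifold $\Omega_c$. Two pairs are *joined* if they have representatives in the same connected component of some $\Omega_c$. For example, $(f,\ell)$ is joined to $(\alpha f,\beta\ell)$ for $\alpha,\beta>0$.

## 3. Morse perestroikas

Let $F$ be a family, write $z=(x,y,t)$, and let $z_*$ be a point of the graph of $\varphi$. Suppose that the germ $f$ of $F(\cdot,x_*,t_*)-y_*$ at its zero set is a minimum in the above sense. Then $F-y$ is induced from a model by a smooth germ $\Phi:(\mathbb R^{d+2},z_*)\to\mathcal P$, which respects labels.

Call the point *transversal* if $T_f$ and the classes of $1,F_{x_1},\dots,F_{x_d},F_t$ span $Q_f$. Then $\Phi$ is transverse to the stratification near $z_*$. The pull-back is a (w)-stratification of $z$-space. On the graph its strata are the level sets of $c$, so it does not depend on $\Phi$.

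A transversal point is *regular* if $F_t$ is not needed to span $Q_f$. Then $t$ is a submersion on all nearby strata. By (V2), the labelled shock is locally a product with the time axis.

At any other transversal point there is a unique $\ell\in T_f^\perp$ with
$$\ell(1)=\ell(F_{x_1})=\dots=\ell(F_{x_d})=0,\qquad \ell(F_t)=1.\tag{3}$$
Equivalently, $\Phi^*\ell=dt$ at $z_*$. So $z_*$ is a critical point of $t$ on its stratum.

**Definition.** Such a point is a *Morse perestroika* if both $\ell$ and this critical point are nondegenerate. Its *pair* is $(f,\ell)$. Its *signature* is the signature $(n_+,n_-)$ of the critical point, where $n_++n_-=d+2-c(f)$.

**Lemma 4.** *Let $\Phi$ be transverse at $z_*$ to a stratum $\Sigma$, and let $\ell$ be a nondegenerate conormal at $\Phi(z_*)$. Let $\Phi_k\to\Phi$ in $C^1$ and $z_k\to z_*$. Let $\ell_k$ be conormals to larger strata at $\Phi_k(z_k)$. Then $\Phi_k^*\ell_k$ does not tend to $\Phi^*\ell$.*

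*Proof.* Suppose it does. By Whitney's condition (a), limits of conormals are conormal to $\Sigma$. By transversality, $\Phi^*$ is injective on the conormal space of $\Sigma$. Applied to $\ell_k/|\ell_k|$, these two facts show that $\ell_k$ is bounded. Applied to $\ell_k$, they show that $\ell_k\to\ell$. So $\ell$ is degenerate, a contradiction. ∎

**Proposition 5.** *Morse perestroikas with joined pairs and equal signatures are equivalent.*

*Proof.* Let $\Phi_0,\Phi_1$ be the inducing maps, and let $(P_\sigma,\ell_\sigma)$, $0\le\sigma\le1$, be a smooth path in $\Omega_c$ joining the pairs. Choose a smooth family of charts $(\xi,\zeta)$ on $\mathcal P$, centred at $P_\sigma$, in which the stratum is $\{\xi=0\}$ and $\ell_\sigma=d\xi_1$.

For $j=0,1$, complete $\xi\circ\Phi_j$ to coordinates $(\xi,\eta)$ on $z$-space. By the Morse lemma we may arrange that $T_j=t-t_*$ satisfies $T_j(0,\eta)=q(\eta)$. We also have $dT_j(0)=d\xi_1$ and $\Phi_j=(\xi,\zeta_j(\xi,\eta))$.

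Interpolate $\zeta_j$ and $T_j$ linearly in $\sigma$. This gives a map $\Phi(\xi,\eta,\sigma)$ and a function $T(\xi,\eta,\sigma)$ near the segment $I=\{0\}\times[0,1]$. Pull back the stratification by $\Phi$. Its smallest stratum is $\Sigma=\{\xi=0\}$, and $T=q(\eta)$ there.

Near $I$, the map $(\eta,\sigma)$ is submersive on all strata. Lift $\partial_\sigma$ to a rugose field $v$. On $\Sigma$ we have $v=\partial_\sigma$ and $vT=0$. Hence
$$|vT|\le C\operatorname{dist}(\cdot,\Sigma).\tag{4}$$

By Lemma 4, at each point near $I$ and off $\Sigma$ there is a vector $w_0$ tangent to the stratum with $w_0T=1$, $w_0\sigma=0$ and $|w_0|\le C$. Complete $(T,\sigma)$ to a smooth map $\pi$ that restricts to a chart of this stratum. Lift the constant field $d\pi(w_0)$ near the point. A partition of unity then gives a bounded rugose field $w$ on the complement of $\Sigma$, with $wT=1$ and $w\sigma=0$.

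By (4), the field $v-(vT)w$, extended by $v$ on $\Sigma$, is rugose. It annihilates $T$, lifts $\partial_\sigma$, and has $I$ as an orbit. Its time-one map is a homeomorphism germ that preserves $T$ and labels and is a diffeomorphism on each stratum.

Restrict this map to the graphs and project to space-time. Off the shock the graph is a single smooth stratum, so we obtain an equivalence. ∎

By Lemma 3(c), one model contains all pairs arising in dimension $d$. Each $\Omega_c$ has finitely many components. **This proves Theorem 1(a).**

Call a point *good* if it is regular or a Morse perestroika.

**Proposition 6 (stability).** *Let $F_k\to F$ in $C^\infty$ on compact sets. Suppose that, near $(x_*,t_*)$, the minimizers of all $F_k$ lie in a fixed compact set.*

**(a)** *If $(x_*,t_*)$ is good for $F$ and $(x_k,t_k)\to(x_*,t_*)$, then $(x_k,t_k)$ is good for $F_k$ for large $k$.*

**(b)** *If $(x_*,t_*)$ is a Morse perestroika, then for large $k$ the family $F_k$ has an equivalent Morse perestroika nearby.*

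*Proof.* It suffices to prove each assertion along a subsequence of any given subsequence. Choose bump functions $\beta_k(s)$ with disjoint supports shrinking to $0$ and $\beta_k(1/k)=1$. After passing to a rapidly convergent subsequence, $F+\sum\beta_k(s)(F_k-F)$ is smooth near $U\times\{(x_*,t_*)\}$, jointly with $s$. So we have a smooth inducing map $\Phi(z,s)$. At $s=1/k$ it describes $F_k$, because the minimizers of $F_k$ approach $U$.

Transversality and regularity persist nearby by Whitney's condition (a). In the Morse case, Lemma 4 shows that $t$ has no nearby critical points on larger strata. On the smallest stratum the critical point persists uniquely, with the same signature. Its pair varies continuously with $s$ and stays in $\Omega_c$. Apply Proposition 5. ∎

## 4. Genericity

### 4.1. The family of a solution

Follow the Hamiltonian trajectory through $(x,p)$ at time $t>0$ back to a point $(a,p_0)$ at time $0$. Put
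$$F(p,x,t)=\varphi_0(a)+\int_0^tL\,ds.$$
Minimizing curves exist and are trajectories, by Tonelli's theory (see [M2]). So $\varphi=\min_pF$.

Comparison with a constant curve bounds the length of a minimizer by $Ct$ on bounded time intervals. Here $C$ depends on $\varphi_0$ only through its Lipschitz constant. Also $p_0=d\varphi_0(a)$. Hence the minimizers are locally bounded, uniformly over data with bounded Lipschitz constants.

**Lemma 7.** *The map $p\mapsto a$ is an embedding near the set of minimizers. In $Q_f$ we have*
$$F_{x_i}=p_i,\qquad F_t=-H(x_*,p,t_*).\tag{5}$$

*Proof.* Since $p_0=d\varphi_0(a)$, distinct minimizers have distinct initial points.

A kernel vector of $\partial a/\partial p$ gives a Jacobi field $\delta\gamma$ vanishing at $0$ and $t$. The second variation with free left end is nonnegative and vanishes on $\delta\gamma$. So $\delta\gamma$ lies in its kernel and satisfies the natural boundary condition $\delta p(0)=\varphi_0''\,\delta\gamma(0)=0$. Thus the solution of the linearized Hamiltonian system is zero, and so is the kernel vector.

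The first variation formula is
$$dF=p\,dx-H\,dt+(d\varphi_0(a)-p_0)\,da.$$
Since $\partial a/\partial p$ is invertible, the components of $d\varphi_0(a)-p_0$ generate $J_f$. This gives (5). ∎

### 4.2. Proof of Theorem 1(b)

Fix a compact region of space-time and a relatively compact open neighbourhood $W$ of it. Openness follows from Proposition 6(a). For density we use perturbations $s$ in a small ball of a finite-dimensional space $E$.

- For solutions, add to $\varphi_0$ polynomials of large bounded degree times a cutoff. The cutoff equals $1$ on a large ball containing all relevant initial points.
- For families, embed $M$ in a Euclidean space and add $\chi(x,t)\big(h_0+\sum x_ih_i+th_{d+1}\big)$. Here the $h_i(u)$ are polynomials of large bounded degree, and the cutoff $\chi$ equals $1$ on $W$.

Given $k$, a large enough degree lets us prescribe the $k$-jets in $u$ independently at any $k$ distinct minimizers, and at nearby configurations. For solutions this uses Lemma 7.

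**Step 1: bounded Milnor numbers.** Having $d+3$ critical points on one level has codimension $d+2>\dim W$. By this, (T) and parametric transversality, there is $\mu_0=\mu_0(d,\dim M)$ with the following property. For almost every $s$, the total Milnor number of the minimizers is at most $\mu_0$ throughout $W$.

Choose the degree large also in terms of $\mu_0$. From $(z,s)$-space over $W$, remove the closed set of graph points where this bound fails. On the remaining open set, $F_s-y$ is versal at every graph point. So this set carries the stratification of Section 2.

Fix a stratum $\Sigma$ in the graph. Let $\mathcal N$ be its conormal bundle, of dimension $d+2+\dim E$. Let $\mathcal N_0\subset\mathcal N$ be given by $\ell\ne0$ and $\ell(1)=0$. Restriction of covectors to $z$-space is the map
$$\rho:\mathcal N\to(\mathbb R^{d+2})^*,\qquad \rho=\big(\ell(F_x),-\ell(1),\ell(F_t)\big).$$
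On $\mathcal N_0$ put $\rho_0=(\ell(F_x),\ell(F_t))$.

**Step 2: varying $\rho_0$ without changing the pair.** Through a given point of $\mathcal N_0$, consider the smooth curves along which the isomorphism class of $(f,\ell)$ is constant. We claim that the derivatives of $\rho_0$ along these curves span $\mathbb R^{d+1}$.

For families, add multiples of $(x_i-x_{*i})h$ or $(t-t_*)h$, where $\ell(h)\neq0$.

For solutions, take any vector field germ $g$ at $U$ and put $\phi_\epsilon(p)=p+\epsilon g(p)$. Keep $z$ fixed. Choose $s(\epsilon)$ smoothly, starting at the given $s$, so that the corresponding function $f_\epsilon$ has the same $2\mu_0$-jets as $f\circ\phi_\epsilon^{-1}$ on $\phi_\epsilon(U)$.

The ideal $J_f$ contains all germs vanishing to order $\mu_0$. Hence
$$f_\epsilon\circ\phi_\epsilon-f=\nabla f^{\,T}b\,\nabla f$$
for a smooth matrix $b(p,\epsilon)$ with $b(p,0)=0$.

We now use Tougeron's argument. For a matrix $A$, Taylor's formula gives
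$$f(p+A\nabla f)=f+\nabla f^{\,T}\big(A+A^TR(p,A)A\big)\nabla f$$
with $R$ smooth. Solve $A+A^TRA=b$ by the implicit function theorem. Then $f_\epsilon\circ\phi_\epsilon=f\circ\psi_\epsilon$, where the diffeomorphism $\psi_\epsilon=\mathrm{id}+A\nabla f$ acts trivially on $Q_f$.

Therefore $(f_\epsilon,\ell_\epsilon)$ is isomorphic to $(f,\ell)$, where $\ell_\epsilon(h)=\ell(h\circ\phi_\epsilon)$. This is a curve of the required kind. By (5), the derivative of $\rho_0$ along it is
$$\Big(\ell(g_1),\dots,\ell(g_d),\,-\sum_i\ell(H_{p_i}g_i)\Big).$$

Suppose that $(\alpha_1,\dots,\alpha_d,\alpha_0)$ annihilates all these vectors. Then $\ell$ vanishes on the ideal generated by the functions $\alpha_i-\alpha_0H_{p_i}$.

If $\alpha_0\ne0$, this is the unit ideal or the ideal of a single point, because $p\mapsto H_p$ is a diffeomorphism. Then $\ell$ is a multiple of an evaluation, which contradicts $\ell\neq0$ and $\ell(1)=0$. So $\alpha_0=0$, and then all $\alpha_i=0$. The claim follows.

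**Step 3: Sard's theorem.** By Step 2 and Lemma 3(a), $\rho$ is a submersion at the points of $\mathcal N_0$. So $\mathcal C=\rho^{-1}(dt)$ is a manifold of dimension $\dim E$.

Let $\Delta^1\subset\mathcal N_0$ be the degenerate set. Obtain $\Delta^{j+1}$ from $\Delta^j$ by removing the points near which $\Delta^j$ is a submanifold of codimension $j$. By Lemma 3(d) and (V1), this partitions $\Delta^1$ into submanifolds of positive codimension.

By uniqueness of versal deformations, the piece containing a point depends only on the isomorphism class of its pair. So the curves of Step 2 stay in one piece, and $\rho_0$ is a submersion on each piece. It follows that $\mathcal C\cap\Delta^1$ is a finite union of manifolds of dimension less than $\dim E$.

Hence, for almost every $s$ and for all $\Sigma$:

1. $s$ is a regular value of $\Sigma\to E$;
2. $s$ is not in the image of $\mathcal C\cap\Delta^1$;
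3. $s$ is a regular value of $\mathcal C\to E$.

The first condition says that all points of $F_s$ over $W$ are transversal. The second says that the covectors (3) are nondegenerate.

The fibre $\mathcal N_s$ is the conormal bundle of $\Sigma_s\subset\mathbb R^{d+2}$, and $\rho|_{\mathcal N_s}$ is its Gauss map. The third condition says that $\mathcal N_s$ is transverse to $\mathcal C$, that is, $dt$ is a regular value of this Gauss map. Equivalently, $t|_{\Sigma_s}$ is a Morse function. So all points of $F_s$ over $W$ are good. ∎

## 5. Normal forms

We prove Theorem 2, except for the last row of its table, which follows in Section 8.

Let all $r_i\le1$. Then $f$ has type $\prod A_{2k_i-1}$, with $Q_i=\mathbb R[u]/(u^{2k_i-1})$, and the polynomials $P_i$ form a miniversal deformation. Only $\xi=0$ has the label of $f$. So $T_f=0$ and $c(f)=\mu$. Write $\ell_i$ for the restriction of $\ell$ to $Q_i$.

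**Nondegeneracy.** We claim that $\ell$ is nondegenerate if and only if $\ell_i(u^{2k_i-2})\ne0$ for all $i$.

Consider a nearby graph point where $P_i$ has real zeros $v_j$ of orders $2e_j$. In the $i$-th block, the conormal covectors are those that annihilate the multiples of $\prod_j(u-v_j)^{2e_j-1}$ of degree at most $2k_i-2$. If $\xi_i\ne0$, this product has degree at most $2k_i-2$. So a limit of such covectors annihilates $u^{2k_i-2}$ in that block.

Conversely, keep the other blocks at zero and take
$$P_i=(u-v)^{2k_i-2}\big(u+(k_i-1)v\big)^2,\ \ v\ne0\quad(k_i\ge2);\qquad P_i=u^2+v,\ \ v>0\quad(k_i=1).\tag{6}$$
The conormal space is then the annihilator of a single polynomial, which tends to $u^{2k_i-2}$ as $v\to0$. This proves the claim.

Put $\varepsilon_i=\operatorname{sign}\ell_i(u^{2k_i-2})$. The condition $\ell(1)=0$ can be met for exactly the lists allowed in (1).

**Existence.** Given an admissible $\ell$, choose a basis $1,g_1,\dots,g_{\mu-2}$ of $\ker\ell$, and $g_0$ with $\ell(g_0)=1$. The germ
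$$F=f+\sum_{j=1}^{\mu-2} x_jg_j+(t-q(x'))g_0,\qquad x'\in\mathbb R^{d+2-\mu},$$
is a Morse perestroika with pair $(f,\ell)$ and the signature of $q$.

**Reduction.** This is Arnold's argument [A]. Since $T_f=0$, transversality means versality. So there are coordinates $(\xi,\eta)$ in which the hypograph is as in (1) and $T_0=t-t_*$ satisfies
$$T_0(0,\eta)=q(\eta),\qquad \operatorname{sign}\frac{\partial T_0}{\partial\xi_{i1}}(0)=\varepsilon_i.$$
Let $T_1$ be the function in (1), and put $T_\sigma=(1-\sigma)T_0+\sigma T_1$.

For $0\le j\le2k_i-2$, define a vector field $\theta_{ij}$ in the variables $\xi_i$ by requiring that $\theta_{ij}P_i$ be the remainder of $u^jP_i$ modulo $P_i'$. The flow of any combination of these fields changes each $P_i$ by a reparametrization and a positive factor. So it preserves the hypograph and the labels. Reducing $P_i-uP_i'/(2k_i)$ gives
$$2k_i\,\theta_{ij}=\sum_{l>j}(l+1)\,\xi_{il}\,\frac{\partial}{\partial\xi_{i,l-j}}+O(|\xi_i|^2).$$

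The functions $\theta_{ij}T_\sigma$ vanish on $\xi=0$. Their linear parts at the origin form a triangular system in $\xi$ with nonzero diagonal. They therefore generate the ideal $(\xi)$, which contains $\partial_\sigma T_\sigma$. Solve
$$\partial_\sigma T_\sigma+\sum b_{ij}\theta_{ij}T_\sigma=0$$
and integrate $\sum b_{ij}\theta_{ij}$. This gives the smooth equivalence.

**Distinctness.** The label of the origin determines the $k_i$. The points with this label form $\{\xi=0\}$. The part of this set where $t>t_*$ has local homotopy type $S^{n_+-1}$, with $S^{-1}=\varnothing$. This determines the signature.

Now fix $k$. Consider the label obtained by replacing one $A_{2k-1}$ by $A_1A_{2k-3}$, or by deleting one $A_1$ if $k=1$. The points with this label form the branches (6) with $k_i=k$. Each such block contributes one branch if $k\le2$, and two otherwise.

A branch is $\{r>0\}\times\mathbb R^{n_++n_-}$, where $r=|\xi_{i1}|$ and $t-t_*=\pm r+q(\eta)$. The sign is $\varepsilon_i$ for $k=1$ and $-\varepsilon_i$ for $k\ge2$. The part of the branch where $t>t_*$ has the local homotopy type of a point for the plus sign, and of $S^{n_+-1}$ for the minus sign. So the numbers of blocks $A^+_{2k-1}$ and $A^-_{2k-1}$ are invariants.

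**Counting.** A minimizer of corank at least two forces $c(f)\ge8$ by Lemma 3(b), hence $d\ge6$.

Define $b_\mu$ by $\sum b_\mu X^\mu=\prod_{k\ge1}(1-X^{2k-1})^{-2}$. Then $b_2,\dots,b_7$ are $3,6,9,14,22,32$. The number of normal forms is
$$\sum_{\mu=2}^{d+2}(b_\mu-2)(d+3-\mu),$$
which equals $6,18,42,86,160$ for $d=1,\dots,5$. ∎

## 6. Realization

Call an admissible pair *forbidden* if its type and signs appear in (2). The next lemma is the convexity obstruction found for $d\le3$ in [B1, B3].

**Lemma 8.** *The pair of a Morse perestroika of a solution is not forbidden.*

*Proof.* By (3) and (5), $\ell$ annihilates affine functions of $p$, and $\ell(H)=-1$. Suppose that the pair is forbidden. Let $\bar p$ be its minimizer of type $A_1^-$ or $A_3^+$. Subtract from $H$ its tangent affine function at $\bar p$. We get a function $h\ge0$ with $h(\bar p)=0$ and $\ell(h)=-1$.

Each $A_1^+$ contributes a nonnegative amount to $\ell(h)$. At $\bar p$ the class of $h$ is zero in the first case, and a nonnegative multiple of $u^2$ in the second. So $\ell(h)\ge0$, a contradiction. ∎

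For the converse we use the condition
$$\text{there is }g\in Q_f\text{ with }\ell(g)=0\text{ and }\ell(g^2)<0.\tag{$*$}$$

**Lemma 9.** *An admissible pair $(f,\ell)$ that is not forbidden is joined to a pair $(f,\ell')$ satisfying $(*)$.*

*Proof.* First let $\lambda$ be any functional on $Q_f$ that fails $(*)$. The form $B(g,h)=\lambda(gh)$ is nonnegative on $\ker\lambda$, so it has at most one negative square. It is the orthogonal sum of its restrictions to the $Q_i$.

For a block on which $\lambda\neq0$, let $o$ be the largest integer with $\lambda(\mathfrak m_i^{o})\neq0$.

If $o\ge1$, an element $g\in\mathfrak m_i^o$ with $\lambda(g)\neq0$ is isotropic and pairs nontrivially with $1$. So the block has a negative square.

If $o\ge3$, choose $g=g_1g_2$ with $g_1\in\mathfrak m_i$, $g_2\in\mathfrak m_i^{o-1}$ and $\lambda(g)\ne0$. The span of $g,g_2$ is totally isotropic, since $2(o-1)>o$. The matrix pairing $(g,g_2)$ with $(1,g_1)$ is triangular, with both diagonal entries $\lambda(g)$. So the block has two negative squares, which is impossible.

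It follows that, for some $j$, the functional $\lambda$ belongs to
$$W_j=\{\lambda:\ \lambda(\mathfrak m_j^3)=0,\ \ \lambda(\mathfrak m_i)=0\text{ for }i\ne j\},\qquad \dim W_j\le m-1+\binom{r_j+2}2.$$

Now let $V=\{\lambda\in T_f^\perp:\lambda(1)=0\}$, a space of dimension $c(f)-1$. All elements of $V$ near $\ell$ give pairs joined to $(f,\ell)$. Suppose that they all fail $(*)$. Then finitely many subspaces $W_j$ cover an open subset of $V$, so $V\subset W_j$ for some $j$. The inclusion is strict, because $W_j$ contains the evaluations. By Lemma 3(b),
$$\sum_i\nu_i\le c(f)\le m-1+\binom{r_j+2}2.$$

But every $\nu_i\ge1$, with equality only for $A_1$. Also $\nu_j\ge\binom{r_j+2}2$, with equality only for $A_1$ and $A_3$, since $\binom{r+2}3>r$ for $r\ge2$. So $f$ has type $A_1^m$ or $A_1^{m-1}A_3$.

Finally, take $\lambda=\ell$. The blocks $A_1^+,A_1^-,A_3^+,A_3^-$ contribute $0,1,1,2$ negative squares respectively. There is at most one in total, and $\ell(1)=0$. So $(f,\ell)$ is forbidden, a contradiction. ∎

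**Proposition 10.** *Let $(f,\ell)$ be admissible and satisfy $(*)$, and let $n_++n_-=d+2-c(f)$. Then the unforced Burgers equation, with suitable compactly supported $\varphi_0$, has a Morse perestroika of signature $(n_+,n_-)$ with pair $(f,\beta\ell)$, $\beta>0$.*

*Proof.* Regard $\ell$ as a functional on germs. It is not proportional to a difference of two evaluations, or to a directional derivative at a point. Indeed, for those functionals $\ell(g)=0$ implies $\ell(g^2)=0$.

In particular $f$ is not of type $A_1$ or $A_1^2$. By Lemma 3(b), $e=c(f)-2\ge1$ and all $r_i\le e$. So we may regard $f$ as a function of $e$ variables.

*Choice of coordinates.* We choose germs $a_1,\dots,a_e\in\ker\ell$ such that

1. $a=(a_1,\dots,a_e)$ embeds a neighbourhood of $U$ in $\mathbb R^e$;
2. $1,a_1,\dots,a_e$ is a basis of $\ker\ell/T_f$;
3. $\ell(|a|^2)<0$.

These conditions involve only jets of a fixed order, which form a finite-dimensional vector space. The first two are Zariski open. Each of the requirements $a(u_i)\ne a(u_j)$ and $\det da(u_i)\ne0$ can be met within $\ker\ell$, by the first paragraph. Condition 2 can be met because $1\notin T_f$.

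So conditions 1 and 2 hold on a dense set. Condition 3 is open and holds for $a=(g,0,\dots,0)$, with $g$ from $(*)$. Hence all three can be met together. We use $a$ as a coordinate system.

*The initial data.* On $\mathbb R^d=\mathbb R^e\times\mathbb R^{d-e}$ put, near $U\times\{0\}$,
$$w(a,b)=f(a)+\sum_j\frac{b_j^2}{2\omega_j(a)}.$$
Choose the $\omega_j$ close to $1$, so that $n_+$ of the numbers $\ell(\omega_j)$ are positive and $n_-$ are negative. This is possible because $\ell(1)=0$ and $\ell\neq0$.

Extend $w$ to $\mathbb R^d$ so that it is positive off $U\times\{0\}$ and equals $(|a|^2+|b|^2)/2$ outside a compact set. Put $\varphi_0=w-(|a|^2+|b|^2)/2$. Using the initial point as variable, the family is
$$F=\varphi_0(a,b)+\frac{|x-a|^2+|x'-b|^2}{2t}.$$

At $(x,x',t)=(0,0,1)$ it equals $w$. In $Q_w=Q_f$ we have $F_x=-a$, $F_{x'}=0$ and $F_t=-|a|^2/2$. By conditions 2 and 3, the point is transversal and its covector is a positive multiple of $\ell$.

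*The signature.* Put
$$\tau=\frac1t-1,\qquad (X,X')=\frac{(x,x')}t,\qquad Y=y-\frac{|x|^2+|x'|^2}{2t}.$$
Completing the squares in $b$ reduces $F-y$ to
$$f+\frac\tau2|a|^2-X\cdot a-Y-\frac12\sum_j\frac{\omega_j\,\vartheta_j}{1+\tau\omega_j},\qquad\vartheta_j=(X'_j)^2.$$

Treat the $\vartheta_j$ as independent parameters. Since $|a|^2,a_1,\dots,a_e,1$ is a basis of $Q_f/T_f$, the stratum through the origin is the graph of a smooth function of $\vartheta$. Applying $\ell$ to its tangent vectors gives, on this graph,
$$\tau\,\ell(|a|^2)=\sum_j\ell(\omega_j)\vartheta_j+O(|\vartheta|^2).$$
So $X'$ is a coordinate system on the stratum of $F$, and on that stratum
$$t-1=\frac{\sum_j\ell(\omega_j)(X'_j)^2}{|\ell(|a|^2)|}+O(|X'|^4).$$
This critical point is nondegenerate, with the required signature. ∎

**Proposition 11.** *If a Morse perestroika has a pair that is not forbidden, then its class occurs, for every Tonelli Hamiltonian, for a nonempty open set of initial data.*

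*Proof.* By Lemma 9 and Propositions 10 and 5, the class occurs at $(0,1)$ for the unforced Burgers equation with compactly supported data $\psi_0$.

After a linear change of $x$ we may assume $H_{pp}(0,0,0)=\mathrm{Id}$. Put $v=H_p(0,0,0)$ and substitute
$$t=\epsilon^2\tau,\qquad x=vt+\epsilon^3X,\qquad \varphi=\epsilon^4\psi-\int_0^tH(vs,0,s)\,ds.$$
Then $p=\epsilon\pi$, where $\pi$ is the new momentum. The new Hamiltonian is
$$H_\epsilon=\epsilon^{-2}\big[H(vt+\epsilon^3X,\epsilon\pi,t)-H(vt,0,t)-\epsilon\,v\cdot\pi\big].$$
By Taylor's formula, $H_\epsilon\to|\pi|^2/2$ in $C^\infty$ on compact sets.

Take $\varphi_0(x)=\epsilon^4\psi_0(x/\epsilon^3)$. Minimizers ending near $(X,\tau)=(0,1)$ start in a bounded set, with momentum $O(\epsilon)$. Their momentum changes by $O(\epsilon^2)$. So their final momenta $\pi$ stay bounded, and Proposition 6(b) applies. For small $\epsilon$, the rescaled solution has a Morse perestroika of the given class.

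Undoing the substitution preserves the signature and multiplies $f$ and $\ell$ by positive constants. By Proposition 5 it preserves the class. By Proposition 6(b), the class also occurs for all nearby initial data. ∎

## 7. The shock after the perestroika

Take $x_*=0$. The following property is plainly invariant under equivalence.

**(C)** Every ball $B_r$ meets $S_t$ for all $t>t_*$ close to $t_*$. Moreover, for every small $R$ there is $r<R$ such that the inclusion $S_t\cap B_r\to S_t\cap B_R$ is null-homotopic for all $t>t_*$ close to $t_*$.

**Lemma 12.** *A Morse perestroika is contractible afterwards if and only if it satisfies (C).*

*Proof.* We first show that $(t,|x|)$ is a submersion on each stratum of the graph at points with $t=t_*$ and $|x|>0$ small. Let $z_k\to z_*$ be such points in one stratum, with secant directions tending to $v$. Then $dt(v)=0$. The $x$-component of $v$ is nonzero, because $\varphi$ is locally Lipschitz.

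On a larger stratum, any limit of the tangent planes contains $v$, by Whitney's condition (b). It is not annihilated by $dt$, by Lemma 4. This gives submersivity at $z_k$ for large $k$.

On the stratum through $z_*$, use Morse coordinates. There $dt\ne0$ at $z_k$. The radial vector at $z_k$ is tangent to $\{t=t_*\}$, and its direction tends to $v$. This gives submersivity again.

For small fixed $r<R$, submersivity on $\{r\le|x|\le R\}$ persists for $t$ near $t_*$, by condition (a). Lifting the radial field by (V2) shows that $S_t\cap B_r\to S_t\cap B_R$ is a homotopy equivalence. The lemma follows. ∎

**Lemma 13.** *A class that occurs as a Morse perestroika of the unforced Burgers equation satisfies (C).*

*Proof.* By Proposition 6(b) we may assume that $\varphi_0$ is polynomial on a ball containing all relevant initial points. Then $S$ is closed and semialgebraic near the perestroika.

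We push the shock forward by the maps used in [CCF]. For $0<s<t$, let $h_{s,t}(x)$ be the point $x'$ maximizing
$$\varphi(x',t)-\frac{|x'-x|^2}{2(t-s)}.$$
This function is strongly concave, because $\varphi(\cdot,t)-|\cdot|^2/(2t)$ is concave. So $h_{s,t}(x)$ is unique and continuous in $(x,s)$. Also $|h_{s,t}(x)-x|\le2\operatorname{Lip}(\varphi_0)(t-s)$, so $h$ extends continuously by $h_{t,t}=\mathrm{id}$.

We claim that $h_{s,t}(S_s)\subset S_t$. Suppose that $x'=h_{s,t}(x)\notin S_t$. Then $\varphi_x(x',t)=(x'-x)/(t-s)$. So the minimizing line from $(a_0,0)$ to $(x',t)$ passes through $(x,s)$. For $F(a,x,t)=\varphi_0(a)+|x-a|^2/(2t)$, this gives
$$F(a,x,s)-F(a,x',t)=\tfrac12\big(s^{-1}-t^{-1}\big)|a-a_0|^2+\text{const}.$$
Hence $a_0$ is the unique minimizer at $(x,s)$ and is nondegenerate. So $x\notin S_s$, which proves the claim.

In particular $h_{t_*,t}(0)$ lies in $S_t$ and tends to $0$. This is the first part of (C).

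For small $r$, the set $S_{t_*}\cap B_r$ is contractible, by the local conic structure of semialgebraic sets. For $t>t_*$ close to $t_*$, the compact set $Y=S\cap(B_r\times[t_*,t])$ deformation retracts onto it, by triangulation of the semialgebraic time function. So $Y$ is contractible.

For such $t$, the map $(x,s)\mapsto h_{s,t}(x)$ sends $Y$ into $S_t\cap B_{2r}$, and is the inclusion on $S_t\cap B_r$. That inclusion is therefore null-homotopic. ∎

**Lemma 14.** *The forbidden normal forms do not satisfy (C).*

*Proof.* Identify $S$ with its lift to the graph, and take $t_*=0$.

For $(A_1^+)^{m-1}A_1^-$, we have $\xi_i\ge0$ and $t=\xi_1+\dots+\xi_{m-1}-\xi_m+q(\eta)$. The shock is the set where at least two $\xi_i$ vanish. Scale $\xi_m$ and $\eta_-$ to zero.

For $(A_1^+)^{m-1}A_3^+$, write $P_m=u^4+\alpha u^2+\beta u+\gamma$, and use $\nu=\min P_m$ in place of $\gamma$. Then $t=\xi_1+\dots+\xi_{m-1}+\alpha+q(\eta)$. The shock is the set where at least two of the nonnegative numbers $\xi_1,\dots,\xi_{m-1},\nu$ vanish, or where $\nu=\beta=0$ and $\alpha\le0$. Scale $\nu$, $\beta$, $\eta_-$ and the negative part of $\alpha$ to zero.

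In both cases the deformation preserves the shock and does not decrease $t$. It retracts $S\cap\{t>0\}$ onto
$$Y=(\partial\mathbb R_{\ge0}^{\,j}\times\mathbb R^{n_+})\setminus\{0\},$$
with $j=m-1$ in the first case and $j=m$ in the second. On $Y$, the function $t$ is the sum of the first $j$ coordinates and $|\eta_+|^2$.

For $\delta>0$, the set $Y\cap\{t=\delta\}$ is a topological sphere of dimension $j+n_+-2$ and a deformation retract of $Y$. If this dimension is $-1$, then $S_\delta$ is empty. Otherwise these spheres shrink to the origin as $\delta\to0$, and they are not null-homotopic even in $S\cap\{t>0\}$. Either way (C) fails. ∎

## 8. End of the proofs

Parts (a) and (b) of Theorem 1 were proved in Sections 3 and 4. By Section 5, the forbidden normal forms represent $(d+1)^2$ distinct elements of $\mathcal M_d$. We now prove part (c).

- **1 ⇒ 3.** By Lemma 8, the pair is not forbidden. By Proposition 11, the class occurs for the unforced Burgers equation. Apply Lemmas 13 and 12.
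- **3 ⇒ 4.** This follows from Lemmas 12 and 14.
- **4 ⇒ 2.** By Section 5, a representative with a forbidden pair would be equivalent to a forbidden normal form. So Proposition 11 applies.
- **2 ⇒ 1.** This is immediate.

This proves Theorem 1. Subtracting $(d+1)^2$ from $6,18,42,86,160$ gives $2,9,26,61,124$, which completes Theorem 2. ∎
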